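\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S_0}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\g}{\mathbf g}
\newcommand{\hh}{\mathsf h}
\newcommand{\kk}{\mathsf k}
\newcommand{\bb}{\mathsf b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\oQ}{\overline Q}

\title[Partial regularity for the Beris--Edwards system]
{Partial regularity up to the boundary for the co-rotational Beris--Edwards system with anisotropic elasticity}
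\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global suitable weak solutions of the co-rotational Beris--Edwards system in a smooth bounded domain of $\R^3$, under no-slip and strong anchoring conditions. They are regular up to the boundary outside a closed set of zero one-dimensional parabolic Hausdorff measure. For the Landau--De Gennes potential we allow all finite energy data and the whole strongly elliptic range of elastic constants. No maximum principle for $Q$ is then available, and the result also extends the known one in $\R^3$. The Ball--Majumdar potential is treated with one elastic constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Beris--Edwards system \cite{BE} for the flow of a nematic liquid crystal in three dimensions. Du--Hu--Wang \cite{DHW} proved a theorem of Caffarelli--Kohn--Nirenberg type \cite{CKN} for its co-rotational version. Their theorem assumes that there is no boundary, that there is a single elastic constant and, for the polynomial potential, that the initial order tensor is bounded. Our purpose is to remove these restrictions.

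We first describe the model. Let $\cS$ be the space of symmetric traceless $3\times3$ matrices. Let $\Om$ be $\R^3$, $\T^3$, or a bounded domain in $\R^3$ with smooth boundary. The free energy of $Q:\Om\to\cS$ is
$$\int_\Om \big(W(\nabla Q)+F(Q)\big)\,dx,\qquad W(\nabla Q)=\tfrac12\LL\nabla Q\cdot\nabla Q,$$
where $\LL$ is any symmetric positive definite linear map of $(\cS)^3$. We set $\cL Q=\partial_j(\LL\nabla Q)_j$. The main example is
\begin{equation}\label{W}
W=\frac{L_1}2|\nabla Q|^2+\frac{L_2}2\partial_jQ_{ij}\partial_kQ_{ik}+\frac{L_3}2\partial_kQ_{ij}\partial_jQ_{ik}.
\end{equation}
This form is positive definite when $-L_1<L_3<2L_1$ and $6L_1+10L_2+L_3>0$, see \cite{DG}. The equations below involve $W$ only through $\cL$, which depends only on $L_1$ and $L_2+L_3$. Taking $L_3$ slightly larger than $-L_1$, with $L_2+L_3$ fixed, we therefore cover the range
\begin{equation}\label{range}
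L_1>0,\qquad 3L_1+2(L_2+L_3)>0.
\end{equation}
This is exactly the range in which $\cL$ is strongly elliptic.

Two bulk potentials are considered.
\begin{enumerate}
\item[(i)] (Landau--De Gennes). With $a,b\in\R$ and $c>0$,
$$F_{\rm LdG}(Q)=\frac a2|Q|^2-\frac b3{\rm tr}(Q^3)+\frac c4|Q|^4.$$
\item[(ii)] (Ball--Majumdar \cite{BM}). $F_{\rm BM}(Q)=\nu G(Q)-\frac\kappa2|Q|^2$ with $\nu,\kappa>0$. Here $G(Q)$ is the minimum of $\int_{\mathbb S^2}\rho\log\rho$ over probability densities with second moment $Q+\frac13I_3$. The function $G$ is convex, isotropic and smooth in the set $\mathcal D\subset\{|Q|<1\}$ of tensors with eigenvalues in $(-\frac13,\frac23)$. It tends to $\infty$ at $\partial\mathcal D$ and equals $\infty$ outside $\mathcal D$. We add a constant so that $\min G=G(0)=0$.
\end{enumerate}

Let $f$ be the gradient of $F$ on $\cS$. Write $(\nabla u)_{ij}=\partial_ju_i$, $\omega=\omega(u)=\frac12(\nabla u-\nabla u^\top)$ and $[X,Y]=XY-YX$. By isotropy $[Q,f(Q)]=0$. With unit viscosity and relaxation constants, the co-rotational system is
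\begin{equation}\label{BE}
\begin{cases}
\partial_tQ+u\cdot\nabla Q-[\omega,Q]=\cL Q-f(Q),\\
\partial_tu+\nabla P=\g:=\Delta u+\Dv[Q,\cL Q]-u\cdot\nabla u-\nabla Q:\cL Q,\\
\Dv u=0,
\end{cases}
\end{equation}
where $(\nabla Q:\cL Q)_i=\partial_iQ:\cL Q$ and $(\Dv\sigma)_i=\partial_j\sigma_{ij}$. We impose
\begin{equation}\label{IBC}
(u,Q)|_{t=0}=(u_0,Q_0),\qquad (u,Q)|_{\partial\Om}=(0,Q_b).
\end{equation}
Here $Q_b\in C^\infty(\overline\Om,\cS)$, and $Q_b=0$ if $\partial\Om=\emptyset$. The energy law rests on the pointwise identity
\begin{equation}\label{cancel}
[\omega(u),Q]:H+[Q,H]:\nabla u=0\qquad\text{for all }Q,H\in\cS.
\end{equation}

\medskip\noindent{\bf Notation.}
$\mathbf H$ and $\mathbf V$ are the closures in $L^2$ and $H^1$ of the divergence free fields in $C_c^\infty(\Om)$. We write $L^pX$ for $L^p_tX_x$, $(g)_D$ for the mean of $g$ over $D$, and
$$w=(u,\nabla Q).$$
For $z=(x,t)$ with $x\in\overline\Om$ we put
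$$D_r(x)=\Om\cap B_r(x),\qquad I_r(t)=(t-r^2,t+r^2),\qquad \PP_r(z)=D_r(x)\times I_r(t).$$
$\mathcal P^k$ denotes Hausdorff measure for the metric $\max\{|x-y|,|t-t'|^{1/2}\}$.

\begin{Definition}
A pair $(u,Q)$ is a weak solution of \eqref{BE}--\eqref{IBC} if, on every interval $(0,T)$,
$$u\in L^\infty\mathbf H\cap L^2\mathbf V,\qquad Q-Q_b\in L^\infty H^1_0\cap L^2H^2,\qquad f(Q)\in L^2L^2,$$
the equations hold in distributions for some $P$, and the initial data are attained weakly in $L^2$.
\end{Definition}

By interpolation, $Q\in L^4L^\infty$ and $w\in L^{8/3}L^4\cap L^4L^3$. Hence
\begin{equation}\label{43}
\partial_tQ,\ \ |w|^2,\ \ |Q||\nabla w|\in L^{4/3}L^2,\qquad \g\in L^{4/3}H^{-1}.
\end{equation}
In a bounded domain $P$ is known only as a distribution in time. Let $P^\delta$ be its mollification in time. We show in \S2 that
\begin{equation}\label{pair}
\langle P,u\cdot\nabla\phi\rangle:=\lim_{\delta\to0}\iint P^\delta\,u\cdot\nabla\phi
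\end{equation}
exists for every weak solution and every $\phi\in C_c^\infty(\overline\Om\times(0,\infty))$.

\begin{Definition}
A weak solution is suitable if, for all such $\phi\ge0$,
\begin{equation}\label{lei}
\begin{split}
\iint(|\nabla u|^2+|\cL Q|^2)\phi\le{}&\iint\Big\{\big(\tfrac12|u|^2+W(\nabla Q)\big)\partial_t\phi+J\cdot\nabla\phi\Big\}\\
&+\iint\phi\,f(Q):\cL Q+\langle P,u\cdot\nabla\phi\rangle,
\end{split}
\end{equation}
where $J_j=\frac12|u|^2u_j-u_i(\nabla u+[Q,\cL Q])_{ij}-\partial_tQ:(\LL\nabla Q)_j$.
\end{Definition}

If $\partial\Om=\emptyset$ and $\cL=\Delta$, then \eqref{pair} is an ordinary integral, and \eqref{lei} is the local energy inequality of \cite{DHW} after an integration by parts. We call a point of $\overline\Om\times(0,\infty)$ \emph{regular} if $u$, $Q$ and $\nabla Q$ are H\"older continuous in a relative neighborhood of it. The other points form the relatively closed set $\Sigma$.

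Weak solutions were constructed by Paicu--Zarnescu \cite{PZ} in $\R^3$ and by Wilkinson \cite{Wil} for the Ball--Majumdar potential; see \cite{ZSX} for recent work. Bounded domains were treated by Abels--Dolzmann--Liu \cite{ADL} and Guill\'en-Gonz\'alez--Rodr\'iguez-Bellido \cite{GR}. Anisotropic elasticity was studied by Huang--Ding \cite{HD} and by Liu--Wang \cite{LW}, who obtained local strong solutions in bounded domains.

On the side of partial regularity, the closest result is that of \cite{DHW}. It gives $\mathcal P^1(\Sigma)=0$ when $\cL=\Delta$, either in $\R^3$ with $F_{\rm LdG}$ and $Q_0\in L^\infty$, or in $\T^3$ with $F_{\rm BM}$. Like the earlier theorem of Lin--Liu \cite{LL} for a director model, it uses a maximum principle. For an inequality version of the latter model, with no maximum principle, G.~Koch \cite{GK} obtained the dimension bound $\frac92$. For the Navier--Stokes equations, partial regularity at the boundary is due to Seregin \cite{Se} and Seregin--Shilkin--Solonnikov \cite{SSS}. We know of no published partial regularity theorem for \eqref{BE} at a boundary, or with $L_2+L_3\neq0$.

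\begin{Theorem}\label{main}
Let $\Om$ be $\R^3$, $\T^3$ or a smooth bounded domain. Let $u_0\in\mathbf H$ and $Q_0\in Q_b+H^1_0(\Om,\cS)$. Assume that either
\begin{enumerate}
\item[(i)] $F=F_{\rm LdG}$, and $W$ is any positive definite quadratic form; or
\item[(ii)] $F=F_{\rm BM}$, $W=\frac{L_1}2|\nabla Q|^2$, $\Om\ne\R^3$, $Q_b$ takes values in $\mathcal D$, and $G(Q_0)\in L^1(\Om)$.
\end{enumerate}
Then \eqref{BE}--\eqref{IBC} has a global suitable weak solution whose singular set $\Sigma\subset\overline\Om\times(0,\infty)$ satisfies
$$\mathcal P^1(\Sigma)=0.$$
All spatial derivatives of $u$ and $Q$ are continuous in $(\Om\times(0,\infty))\setminus\Sigma$. In case {\rm(i)} these conclusions hold for every suitable weak solution.
\end{Theorem}

As in \cite{CKN}, nothing is asserted about higher time derivatives, which depend on the nonlocal pressure. We do not treat the non-corotational system, whose stress is quadratic in $Q$ and is not known to satisfy \eqref{43}. Nor do we treat $F_{\rm BM}$ with anisotropic elasticity.

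The main points of the proof are the following.
\begin{enumerate}
\item The theory of \cite{Se,SSS} needs an integrable pressure gradient. Here the force contains third derivatives of $Q$, and for forces in divergence form the Stokes pressure need not be a function \cite{KS}. Caccioppoli's inequality without the pressure fails at a boundary \cite{CK}. We use instead that $u$ has more than half a time derivative with values in $H^{-2/5}$. This defines \eqref{pair} and makes it stable under approximation.
\item A scaled seminorm $N(r)$, measuring this time regularity, takes over the role of the pressure. Its decay is proved in Lemma \ref{Ndecay}.
\item Solutions are built by retarded mollification, as in \cite{CKN,DHW}.
\item A blow-up argument, in the tradition of \cite{Lin,DHW}, gives $\e$-regularity wherever the means of $|Q|$ are bounded. We close it with a Liouville theorem, as in L.~Simon's method \cite{LS}, so that interior and boundary points are handled together.
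\item At an interior point the means of $|Q|$ could diverge although the scaled dissipation tends to zero. We show that this happens only on a $\mathcal P^1$-null set. A square function estimate limits their growth to roughly $|\log r|^{1/2}$. This is slow enough for a hole-filling argument \cite{Wid} on neighborhoods of the exceptional set. The mechanism is related to the logarithmic gain of integrability for mappings of finite distortion \cite{FKZ}.
\end{enumerate}

Section 2 deals with the pressure and \S3 with existence. Section 4 collects estimates for dimensionless quantities. The $\e$-regularity theorem is proved in \S5, and Theorem \ref{main} in \S6.

\section{The pressure and the local energy identity}

Throughout the paper,
$$s=\tfrac25,\qquad\gamma=\tfrac38(1+s)=\tfrac{21}{40},$$
and $\gamma'\in(\frac12,\gamma)$ is fixed. Choose $r_0\in(0,\frac14)$ so that $D_r(x)$ is star-shaped with respect to a ball of radius $r/8$ whenever $x\in\overline\Om$ and $r\le r_0$.

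Local estimates are stated at unit scale. This means that $\Om$ is replaced by $(\Om-x)/r$, by $\R^3$, or by a half-space whose closure contains $0$, and that $D=D_1(0)$, $I=I_1(0)$. These domains $D$ are uniformly Lipschitz, and the following facts hold with uniform constants.
\begin{enumerate}
\item[(F1)] Multiplication by $1_D$ is bounded on $\dot H^{\pm s}(\R^3)$. Multiplication by the indicator of a half-line is bounded on $H^{1-\gamma'}(\R)$. See \cite{Str}.
\item[(F2)] The Helmholtz projection $\Pi$ of $D$ is bounded on $H^s(D)$. See \cite{FMM}.
\item[(F3)] The Bogovski\u\i\ operator $\cB$ maps elements of $H^m(\R^3)$ supported in $\overline D$ boundedly to elements of $H^{m+1}(\R^3)$ supported in $\overline D$, for all real $m$. It satisfies $\Dv\cB\psi=\psi$ if $\int\psi=0$. See \cite{CM}.
\end{enumerate}
We put $\|v\|_{H^{-s}(D_r)}=\|1_{D_r}v\|_{\dot H^{-s}(\R^3)}$. By (F1), this norm is monotone in the domain up to a fixed factor, and at unit scale it is equivalent to the dual norm of $H^s(D)$. For an interval $I'$ set
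$$[v]_{D_r\times I'}=\sup_{h>0}h^{-\gamma}\|v(\cdot+h)-v\|_{L^2(I'\cap(I'-h);H^{-s}(D_r))}.$$
Splitting the Slobodeckij integral at a small value of $h$ gives, for every $\e>0$,
\begin{equation}\label{interp}
\|v\|_{H^{\gamma'}(I;H^{-s}(D))}\le\e[v]_{\PP_1}+C_\e\|v\|_{L^2(\PP_1)}.
\end{equation}

\begin{Lemma}\label{global}
If $u\in L^2(0,T;\mathbf V)$ and $\partial_tu\in L^{4/3}(0,T;\mathbf V')$, then
$$[u]_{D_r(x)\times(0,T)}\le C\big(\|u\|_{L^2\mathbf V}+\|\partial_tu\|_{L^{4/3}\mathbf V'}\big)\qquad(x\in\overline\Om,\ r\le r_0).$$
\end{Lemma}

\begin{proof}
Since $s<\frac12$, the Helmholtz projection of $\Om$ maps $H^s(\Om)$ into the interpolation space $[\mathbf H,\mathbf V]_s=\mathbf H\cap H^s(\Om)$. For bounded domains this follows from \cite{FM}. Otherwise it follows by Fourier analysis, uniformly for tori of period at least one. By duality and interpolation,
$$\|v\|_{H^{-s}(D_r)}\le C\|v\|_{\mathbf V'}^{7/10}\|v\|_{\mathbf V}^{3/10}\qquad(v\in\mathbf V).$$
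Young's inequality gives $\|u(\cdot+h)-u\|_{L^2\mathbf V'}\le h^{3/4}\|\partial_tu\|_{L^{4/3}\mathbf V'}$, and $\frac34\cdot\frac7{10}=\gamma$.
\end{proof}

We call $v\in L^2(I;H^1(D))$ \emph{admissible} if $\Dv v=0$, $v=0$ on $\partial\Om\cap B_1$, and $[v]_{\PP_1}<\infty$.

\begin{Lemma}\label{pairing}
Let $v$ be admissible and $\partial_tv+\nabla\pi=\g$ in $\PP_1$, where $\g\in L^pH^{-1}$ and $v\in L^{p'}L^2$ for $p=\frac43$ or $p=2$. Let $\phi\in C_c^\infty(B_1\times I)$. Then the limit \eqref{pair} exists, and
\begin{equation}\label{rep}
\langle\pi,v\cdot\nabla\phi\rangle=\langle\partial_tv,\cB(v\cdot\nabla\phi)\rangle-\int_I\langle\g,\cB(v\cdot\nabla\phi)\rangle\,dt.
\end{equation}
The first term on the right is a continuous quadratic form on $H^{\gamma'}(I;H^{-s}(D))$. Moreover, uniformly over smooth monotone $\chi:I\to[0,1]$,
\begin{equation}\label{pbound}
|\langle\pi,\chi v\cdot\nabla\phi\rangle|\le\e[v]_{\PP_1}^2+C_{\e,\phi}\|v\|_{L^2(\PP_1)}^2+C\int_I\|\g\|_{H^{-1}}\|v\cdot\nabla\phi\|_{L^2}\,dt.
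\end{equation}
\end{Lemma}

\begin{proof}
Since $\nabla\pi^\delta(t)\in H^{-1}(D)$, we have $\pi^\delta(t)\in L^2(D)$. The function $\psi=v\cdot\nabla\phi=\Dv(\phi v)$ has mean zero on $D$. Hence
$$\int_D\pi^\delta\psi=\langle\partial_tv^\delta-\g^\delta,\cB\psi\rangle.$$
By (F3), $\|\cB\psi\|_{H^1_0}\le C\|\psi\|_{L^2}$, which handles $\g$. As $1-s\ge s$, (F3) also gives
$$\|\cB\psi\|_{H^{\gamma'}(\R;H^s)}\le C_\phi\|v\|_{H^{\gamma'}(I;H^{-s})}.$$
Locally in $I$, $\partial_tv$ belongs to $H^{\gamma'-1}_tH^{-s}_x$, which is dual to $H^{1-\gamma'}_tH^s_x$. Since $1-\gamma'<\gamma'$, we may let $\delta\to0$ and obtain \eqref{rep}. By (F1), the functions $\chi$ are uniformly bounded multipliers on $H^{1-\gamma'}$. So \eqref{pbound} follows from \eqref{interp}.
\end{proof}

By \eqref{43}, Lemmas \ref{global} and \ref{pairing} and a partition of unity, \eqref{pair} is defined for all weak solutions. The next lemma replaces the usual decay estimate for the pressure.

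\begin{Lemma}\label{Ndecay}
Let $v$ be admissible and $\partial_tv+\nabla\pi=\g$ in $\PP_1$. Set $N(r)=r^{2\gamma-s-3/2}[v]_{\PP_r}$. Then, for $0<\theta\le\frac12$,
$$N(\theta)\le C\theta^{2\gamma}N(1)+C\theta^{-1}\big(\|\nabla v\|_{L^2(\PP_1)}+\|\g\|_{L^{4/3}(I;H^{-1}(D))}\big).$$
\end{Lemma}

\begin{proof}
Let $V\in H^1(D)$ and $g\in H^{-1}(D)$ differ by a gradient. We claim that
\begin{equation}\label{PiV}
\|\Pi V\|_{H^{-s}(D)}\le C\lambda^{s-1}\|g\|_{H^{-1}(D)}+C\lambda^{1+s}\|\nabla V\|_{L^2(D)},\qquad0<\lambda\le\tfrac12.
\end{equation}
Constants are gradients, so we may assume $(V)_D=0$. Extend $V$ to a compactly supported field with $\|V\|_{H^1(\R^3)}\le C\|\nabla V\|_{L^2(D)}$. For this step, translate so that $D$ is star-shaped with respect to $B_{1/8}(0)$. Let $S\zeta$ be the mollification at scale $\lambda/16$ of $\zeta(\cdot/(1-\lambda))$. Then $S$ maps divergence free fields supported in $\overline D$ to divergence free fields in $C_c^\infty(D)$. For fields supported in a fixed ball and $0\le m\le1$,
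$$\|(1-S)\zeta\|_{L^2}+\|(1-S^*)\zeta\|_{L^2}+\lambda\|S\zeta\|_{H^1}\le C\lambda^m\|\zeta\|_{H^m}.$$
Indeed, this is elementary for $m=0,1$, and the other cases follow by interpolation.

Given $\zeta_0\in H^s(D)$, let $\zeta$ be the extension of $\Pi\zeta_0$ by zero. It is divergence free in $\R^3$, and $\|\zeta\|_{H^s}\le C\|\zeta_0\|_{H^s(D)}$ by (F1) and (F2). From $1=(1-S)^2+S+S(1-S)$ we get
$$\int_D\Pi V\cdot\zeta_0=\int V\cdot\zeta=\int(1-S^*)V\cdot(1-S)\zeta+\langle g,S\zeta+S(1-S)\zeta\rangle.$$
This proves \eqref{PiV}.

Apply \eqref{PiV} to $V(t)=v(t+h)-v(t)$ and $g(t)=\int_t^{t+h}\g$, with $\lambda=h^{3/8}/4$. Since $\|g\|_{L^2H^{-1}}\le h^{3/4}\|\g\|_{L^{4/3}H^{-1}}$,
\begin{equation}\label{near}
\|\Pi V\|_{L^2H^{-s}(D)}\le Ch^\gamma\big(\|\nabla v\|_{L^2}+\|\g\|_{L^{4/3}H^{-1}}\big).
\end{equation}
The remainder is $V-\Pi V=\nabla\varphi$, where $\varphi$ is harmonic and has zero normal derivative on $\partial\Om\cap B_1$. By the embedding $L^{6/(3+2s)}\subset\dot H^{-s}$, local regularity for the Neumann problem, and (F3),
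\begin{align*}
\|\nabla\varphi\|_{H^{-s}(D_\theta)}&\le C\theta^{s+3/2}\|\nabla\varphi\|_{L^\infty(D_{1/2})}\le C\theta^{s+3/2}\|\varphi-(\varphi)_D\|_{L^2(D)}\\
&\le C\theta^{s+3/2}\big(\|V\|_{H^{-s}(D)}+\|\Pi V\|_{H^{-s}(D)}\big).
\end{align*}
Combine this with \eqref{near}, and note that $2\gamma-s-\frac32=-\frac{17}{20}\ge-1$.
\end{proof}

In the interior, the rough part of the pressure can be split off as a harmonic field, in the manner of Wolf \cite{Wo}. Note that $u\cdot\nabla u+\nabla Q:\cL Q=\Dv\mathsf T$, where
$$\mathsf T_{ij}=u_iu_j+\partial_iQ:(\LL\nabla Q)_j-W(\nabla Q)\delta_{ij}$$
is quadratic in $w$.

\begin{Lemma}\label{intP}
Let $(u,Q)$ be a weak solution, $B_R=B_R(x)\subset\Om$ with $R\le r_0$, and $I_R\subset(0,\infty)$. Put $P_0=(-\Delta)^{-1}\Dv^2(1_{B_R}\mathsf T)$. Then
$$\nabla P=\nabla P_0+\partial_t\mathbf v\quad\text{in }\PP_R,$$
where $\mathbf v(t)$ is the gradient of a harmonic function. For every $m$, the norm of $\mathbf v$ in $H^{\gamma'}(I_R;H^m(B_{R/2}))$ is bounded in terms of $m$, $R$ and the norms in the definition of a weak solution.
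\end{Lemma}

\begin{proof}
Fix $t_*\in I_R$ and set $\mathbf v(t)=u(t_*)-u(t)+\int_{t_*}^t(\g-\nabla P_0)$. This is a gradient. As in \cite{DHW}, antisymmetry gives $\Dv^2[Q,\cL Q]=0$. Therefore $\Dv\g=\Delta P_0$ and $\Dv\mathbf v=0$. By Lemma \ref{global}, \eqref{43} and the embedding $W^{1,4/3}(I_R)\subset H^{\gamma'}(I_R)$, we have $\mathbf v\in H^{\gamma'}(I_R;H^{-1}(B_R))$. Interior estimates for harmonic functions finish the proof.
\end{proof}

Finally, consider the linear system
\begin{equation}\label{lin}
\begin{cases}
\partial_tq-[\omega(v),\oQ]-\cL q=\kk,\\
\partial_tv+\nabla\pi-\Delta v-\Dv[\oQ,\cL q]=\hh,\qquad\Dv v=0,
\end{cases}
\end{equation}
and its local energy balance
\begin{align*}
\cE_\phi(v,q)={}&\iint(|\nabla v|^2+|\cL q|^2)\phi-\iint\big(\tfrac12|v|^2+W(\nabla q)\big)\partial_t\phi-\langle\pi,v\cdot\nabla\phi\rangle\\
&+\iint\big\{v_i(\nabla v+[\oQ,\cL q])_{ij}+\partial_tq:(\LL\nabla q)_j\big\}\partial_j\phi.
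\end{align*}

\begin{Lemma}\label{identity}
Let $v$ be admissible, and let $q\in L^2H^2$ have time independent values on $\partial\Om\cap B_1$. Suppose \eqref{lin} holds in $\PP_1$ with $\oQ\in L^\infty(\PP_1,\cS)$, $\kk\in L^2L^2$ and $\hh\in L^2H^{-1}$. Then, for $\phi\in C_c^\infty(B_1\times I)$,
$$\cE_\phi(v,q)=\int\langle\hh,\phi v\rangle\,dt-\iint\phi\,\kk:\cL q.$$
\end{Lemma}

\begin{proof}
Write the second equation as $\partial_tv+\nabla\pi=\g$. The identities
\begin{align*}
-\iint\tfrac12|v|^2\partial_t\phi&=\int\langle\g,\phi v\rangle\,dt+\langle\pi,v\cdot\nabla\phi\rangle,\\
\iint W(\nabla q)\partial_t\phi&=\iint\partial_tq:\partial_j\big(\phi(\LL\nabla q)_j\big)
\end{align*}
hold after mollification in time. They pass to the limit by \eqref{rep}, since $\g\in L^2H^{-1}$ and $\partial_tq\in L^2L^2$. Insert the equations and use \eqref{cancel}.
\end{proof}

\section{Global existence of suitable weak solutions}

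\subsection{Truncated potentials}
Let $\Om$ be a bounded domain or a torus. Suppose first that $F$ is isotropic and that $f$ is bounded and Lipschitz. Let $\mathcal A$ be the Stokes operator, and let $\Delta$ carry the Dirichlet condition if $\partial\Om\ne\emptyset$. For $\theta>0$ and $t>\theta$ set
$$\tilde u(t)=e^{-\theta\mathcal A}u(t-\theta),\qquad\tilde Q(t)=Q_b+e^{\theta\Delta}(Q(t-\theta)-Q_b).$$
For $t\le\theta$ set $(\tilde u,\tilde Q)=(0,Q_b)$. We solve \eqref{lin} for $(u,Q)$, under the conditions \eqref{IBC}, with
\begin{equation}\label{approx}
\oQ=\tilde Q,\qquad\kk=-u\cdot\nabla\tilde Q-f(\tilde Q),\qquad\hh=-\tilde u\cdot\nabla u-\nabla\tilde Q:\cL Q.
\end{equation}
On each interval $[j\theta,(j+1)\theta]$ this is a linear system with known bounded coefficients $\tilde u,\tilde Q,\nabla\tilde Q$. Test its first equation with $q'-\cL q'$, where $q'\in H^2\cap H^1_0$. By \eqref{cancel} and the $H^2$ estimate for $\cL$, the resulting bilinear form satisfies G\aa rding's inequality on $\mathbf V\times(H^2\cap H^1_0)$, with pivot space $\mathbf H\times H^1_0$. Lions' theorem \cite[Ch.~3]{LM} gives a solution, and
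\begin{equation}\label{en0}
\frac d{dt}\int\big(\tfrac12|u|^2+W(\nabla Q)\big)+\int(|\nabla u|^2+|\cL Q|^2)=\int f(\tilde Q):\cL Q.
\end{equation}
On a torus we also have $|\frac d{dt}\int Q|\le C\|u\|_{L^2}\|\nabla\tilde Q\|_{L^2}+C$. Since $f$ is bounded, $(u,Q)$ and $(\tilde u,\tilde Q)$ are bounded in the energy spaces on $(0,T)$, uniformly in $\theta$. The bounds \eqref{43} hold uniformly for the corresponding approximate terms. Lemma \ref{identity} gives
\begin{equation}\label{leiapprox}
\cE_\phi(u,Q)=\iint\tfrac12|u|^2\tilde u\cdot\nabla\phi+\iint\phi\,f(\tilde Q):\cL Q.
\end{equation}

Let $\theta\to0$ along a subsequence. By the Aubin--Lions lemma \cite{JS} and interpolation, $u$, $Q$ and $\nabla Q$ converge strongly in $L^4L^2$, and their retarded versions have the same limits. So the limit is a weak solution.

In \eqref{leiapprox}, each flux term is the product of a factor converging weakly in $L^{4/3}L^2$ and a factor converging strongly in $L^4L^2$. By Lemma \ref{global} and \eqref{interp}, $u$ also converges strongly in $H^{\gamma'}_tH^{-s}_x$, locally. Hence the pressure term converges, by \eqref{rep}. The dissipation is lower semicontinuous, and \eqref{lei} follows.

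For the limit we have $\frac d{dt}\int F(Q)=\int f(Q):(\cL Q-f(Q))$, because $f(Q):[\omega,Q]=0$. Add this to the limit of \eqref{en0}. For almost every $t$,
\begin{equation}\label{en1}
\begin{split}
&\int\big(\tfrac12|u|^2+W(\nabla Q)+F(Q)\big)(t)+\int_0^t\!\!\int\big(|\nabla u|^2+|\cL Q-f(Q)|^2\big)\\
&\qquad\le\int\big(\tfrac12|u_0|^2+W(\nabla Q_0)+F(Q_0)\big).
\end{split}
\end{equation}

\subsection{The Landau--De Gennes potential}
Let $\Psi_m$ be smooth, with $0\le\Psi_m'\le1$, $\Psi_m(y)=y$ for $y\le m$, and $\Psi_m$ constant for $y\ge2m$. Apply \S3.1 to $F_m=\Psi_m(F_{\rm LdG})$, and call the solution $(u_m,Q_m)$. If $\Om=\R^3$, work on tori with periods tending to infinity, with compactly supported data converging to $(u_0,Q_0)$ in $\mathbf H\times H^1$.

Uniformly in $m$,
$$-C\min\{1,|Q|^2\}\le F_m\le F,\qquad|f_m|\le|f|,\qquad f_m(Q):Q\ge-C|Q|^2.$$
On a torus the last inequality gives $\frac d{dt}\int|Q_m|^2\le C\int|Q_m|^2$. Thus \eqref{en1} bounds $u_m$ in $L^\infty L^2\cap L^2H^1$ and $Q_m$ in $L^\infty H^1$. Consequently $f_m(Q_m)$ is bounded in $L^\infty L^2$, and $Q_m$ in $L^2H^2$.

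It follows that $Q_m$ is bounded in $L^{10}L^{10}$. So, along a subsequence, $f_m(Q_m)\to f(Q)$ in $L^2$ on bounded sets. The limiting argument of \S3.1, applied on bounded sets, produces a suitable weak solution.

\subsection{The Ball--Majumdar potential}
Put
$$G_m(Q)=\min_R\{G(R)+m|Q-R|\}.$$
This function is convex, isotropic and $m$-Lipschitz. It satisfies $0\le G_m\le G$, with $G_m=G$ where $|\nabla G|\le m$. A minimizer $R$ lies in the compact set $\{|\nabla G|\le m\}\subset\mathcal D$. Second differences of $G_m$ at $Q$ are at most those of $G$ at $R$, so $\nabla G_m$ is Lipschitz. Outside $\mathcal D$ we have $|\nabla G_m|=m$, while in $\mathcal D$ convexity gives $G_m(Q)\le|\nabla G_m(Q)||Q|$. Hence
\begin{equation}\label{Gm}
|\nabla G_m|\ge\min\{G_m,m\}.
\end{equation}

Apply \S3.1 to $F_m=\nu G_m-\frac\kappa2\Psi_1(|Q|^2)$, with $m$ large. Then $|f_m-\nu\nabla G_m|\le c_1$, with $c_1$ independent of $m$. Integration by parts and convexity give
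$$-\int\Delta Q_m:\big(\nabla G_m(Q_m)-\nabla G(Q_b)\big)\ge-C\|\nabla Q_m\|_{L^2}.$$
So \eqref{en1} bounds $\Delta Q_m$ and $f_m(Q_m)$ separately in $L^2L^2$. The other energy bounds follow as in \S3.2.

Strict physicality follows from a maximum principle, as in \cite{Wil,DHW}; here we use an explicit barrier. Let
$$y_0=\max\Big\{\frac{2c_1}\nu,\ \max G(Q_b)\Big\},\qquad y(t)=y_0+\Big(\frac1{m-y_0}+\frac{\nu t}2\Big)^{-1}.$$
The function $\zeta=(G_m(Q_m)-y(t))_+$ vanishes on $\partial\Om$. It vanishes at $t=0$ because $G_m(Q_0)\le m|Q_0|\le m$. Where $\zeta>0$, \eqref{Gm} gives $|\nabla G_m|\ge y$, and so $\nabla G_m:f_m\ge\frac\nu2y^2\ge-y'$. Test the equation of $Q_m$ with $\zeta\nabla G_m(Q_m)$. The transport and rotation terms vanish, and the diffusion term has a good sign by convexity. Thus $\frac d{dt}\int\zeta^2\le0$, and
$$G_m(Q_m)\le y_0+\frac2{\nu t}.$$
Fix $t_1>0$. For $t\ge t_1$, the minimizer $R$ belonging to $Q_m(x,t)$ lies in a fixed compact sublevel set of $G$. For large $m$ we have $|\nabla G|<m$ on this set, so $Q_m=R$ and $f_m(Q_m)=f(Q_m)$. We can now pass to the limit as before. The resulting suitable weak solution takes values in a compact subset of $\mathcal D$ for $t\ge t_1$.

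\section{Estimates for dimensionless quantities}

From now on we fix a suitable weak solution, which in case (ii) is the one just constructed. We also fix $0<t_1<t_2$. All cylinders lie in $\overline\Om\times(t_1,t_2)$ and have radius at most $r_0$. Constants may depend on the solution and on $t_1,t_2$. In both cases $|f(Q)|\le C(1+|Q|^3)$.

With all norms taken over $\PP_r(z)$, define
\begin{align*}
A(r)&=r^{-1/2}\|w\|_{L^\infty L^2},&B(r)&=r^{-1/2}\|\nabla w\|_{L^2L^2},\\
Y(r)&=r^{-3/2}\|w\|_{L^2L^2},&\bb(r)&=r^{-3/4}\|\nabla w\|_{L^2L^{12/7}},\\
N(r)&=r^{-17/20}[u]_{\PP_r(z)},&\Phi(r)&=r^{-1/2}\|f(Q)\|_{L^2L^2},\\
\Lambda(r)&=1+\sup_{t\in I_r}(|Q(t)|)_{D_r},&Z(r)&=B(r)+Y(r).
\end{align*}
These are invariant under the scaling $(u,Q,P)\mapsto(ru,Q,r^2P)(rx,r^2t)$, which replaces $f$ by $r^2f$. If $\PP_\rho(z')\subset\PP_r(z)$, each quantity on the smaller cylinder is bounded by the same quantity on the larger one, times a constant depending on $r/\rho$. Clearly $\bb\le CB$. The energy bounds, Lemma \ref{global} and the Sobolev inequality give
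\begin{equation}\label{crude}
Y+N\le Cr^{-17/20},\qquad\Phi\le C\min\{r^{1/2},\ r^2(\Lambda+A)^3\}.
\end{equation}

\begin{Lemma}\label{ABC}
Let $0<\theta\le\frac12$, and let $k\ge0$ be an integer. Quantities without an argument are taken at radius $r$. Then
\begin{align}
A(r/2)&\le C(\Lambda Z+Z^2+N+\Phi),\label{eA}\\
N(\theta r)&\le C\theta^{2\gamma}N+C\theta^{-1}\big(\Lambda+\sqrt{AZ}\big)B,\label{eN}\\
Y(2^{-k}r)&\le C2^{-k}A+C\sum_{j=0}^k\bb(2^{-j}r),\label{eY}\\
\Lambda(r/2)&\le\Lambda+C(Y+Y^2+\bb+\Phi).\label{eL}
\end{align}
If the center lies on $\partial\Om$, then also $\Lambda\le C(1+Y^2+\bb+\Phi)$.
\end{Lemma}

\begin{proof}
Rescale to $r=1$. Let $0\le\eta\in C_c^\infty(B_1\times I)$ equal $1$ on $B_{3/4}\times I_{3/4}$. Use $\phi=\chi(t)\eta^2$ in \eqref{lei}, with $\chi$ decreasing and approximating the indicator of a half-line. This gives
\begin{equation}\label{cac0}
\begin{split}
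&\|\eta w\|_{L^\infty L^2}^2+\iint\eta^2(|\nabla u|^2+|\cL Q|^2)\le C(Y^2+\Phi B)\\
&\quad+C\iint\eta|w|\big(|w|^2+(1+|Q|)|\nabla w|+|f|\big)+C\sup_\chi|\langle P,\chi u\cdot\nabla\eta^2\rangle|.
\end{split}
\end{equation}
Since $\|Q(t)\|_{L^\infty}\le\Lambda+C\|w(t)\|_{L^4}$, we have
$$\big\||w|^2+(1+|Q|)|\nabla w|\big\|_{L^1L^2}+\|\g\|_{L^1H^{-1}}\le C(\Lambda Z+Z^2).$$
By \eqref{pbound}, the second line of \eqref{cac0} is at most
$$C(\Lambda Z+Z^2+\Phi)\|\eta w\|_{L^\infty L^2}+C(N+Y)^2.$$
This proves \eqref{eA}.

By Agmon's inequality and interpolation,
\begin{equation}\label{agmon}
\|Q-(Q)_D\|_{L^4L^\infty}+\|w\|_{L^4L^3}\le C\sqrt{AZ},\qquad\||w|^2\|_{L^{4/3}L^2}\le C\sqrt{AZ}\,Z.
\end{equation}
As $L^{6/5}\subset H^{-1}$, we get $\|\g\|_{L^{4/3}H^{-1}}\le C(\Lambda+\sqrt{AZ})B$. Now \eqref{eN} follows from Lemma \ref{Ndecay}.

The Sobolev--Poincar\'e inequality gives
$$Y(\rho)\le C\bb(\rho)+C\|(w)_{D_\rho}\|_{L^2(I_\rho)},\qquad\|(w)_{D_{\rho/2}}-(w)_{D_\rho}\|_{L^2(I_\rho)}\le C\bb(\rho).$$
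Summing over dyadic $\rho$ and using $|(w)_D|\le CA$, we obtain \eqref{eY}.

Finally, $[\omega,Q]:Q=0$, so $|\partial_t|Q||\le|u||\nabla Q|+|\cL Q|+|f|$. Hence the means of $|Q|$ over $D_1$ and $D_{1/2}$ oscillate in time by at most $C(Y^2+\bb+\Phi)$. At some time in $I_{1/2}$ we have $\|\nabla Q\|_{L^2(D)}\le CY$. At that time the two means differ by at most $CY$. If the center is on $\partial\Om$, they are at most $C(1+Y)$, by the boundary condition. This proves the last two assertions.
\end{proof}

\section{Partial regularity, Part I}

Fix $\alpha=\frac{41}{40}$, so that $1<\alpha<2\gamma$. We begin with the linear system \eqref{lin}, with a constant matrix $\oQ$. For its solutions, $A,B,Y,N$ are defined with $(v,\nabla q)$ in place of $w$. Constants may depend on a bound for $|\oQ|$. Fix $0\le\phi\in C_c^\infty(B_1\times I)$ with $\phi=1$ on $B_{3/4}\times I_{3/4}$.

\begin{Lemma}\label{lincac}
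Let $(v,q)$ solve \eqref{lin} in $\PP_1$, with $v$ admissible, $q\in L^2H^2$, and $q=0$ on $\partial\Om\cap B_1$. Put $\varrho=\|\kk\|_{L^{4/3}L^2}+\|\hh\|_{L^{4/3}H^{-1}}$, and assume that $A(1)<\infty$ or $\varrho=0$. Then, for every $\e>0$,
$$B(\tfrac12)^2\le\e(B(1)+N(1))^2+C_\e Y(1)^2+C\varrho A(1)+C\max\{\cE_\phi(v,q),0\}.$$
If $\varrho=0$, the last two terms are absent.
\end{Lemma}

\begin{proof}
Insert the equation for $\partial_tq$ in the definition of $\cE_\phi$ and use \eqref{pbound}. This gives
$$\iint(|\nabla v|^2+|\cL q|^2)\phi\le\cE_\phi+\e N^2+C_\e Y^2+CBY+C\varrho A.$$
The local estimate for the Dirichlet problem is
$$\|\nabla^2q\|_{L^2(D_{1/2})}\le C\|\cL q\|_{L^2(D_{3/4})}+C\|\nabla q\|_{L^2(D_{3/4})}.$$
Together with Young's inequality these prove the claim. If $\varrho=0$, then $\cE_\phi=0$ by Lemma \ref{identity}.
\end{proof}

\begin{Lemma}\label{liouville}
Let $\Om_\infty$ be $\R^3$ or a half-space $\{x_3>-d\}$, $d\ge0$. Let $(v,q)$ solve \eqref{lin} in $\Om_\infty\times\R$, with $\kk=0$, $\hh=0$, and $(v,q)=0$ on $\partial\Om_\infty$. Suppose that $(v,q)\in L^2H^1\times L^2H^2$ on bounded sets and that $B(R)+N(R)=O(R^\alpha)$ as $R\to\infty$. Then $v$ is constant, and $q$ is affine in $x$ and independent of $t$.
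\end{Lemma}

\begin{proof}
Put $T=B+N$. We show that $(\nabla v,\nabla^2q)=0$ for every solution with $T(R)=O(R^m)$, where $m\le\alpha$. This is clear if $m<-\frac12$. So it suffices to deduce it for $m$ from the statement for $m-\frac34$.

Let $(v',q')$ be the difference between $(v,q)$ and its unit translate in $x_1$, $x_2$ or $t$. Denote its quantities by primes. Then $T'(R)=O(R^m)$, and we claim that
\begin{equation}\label{gain}
Y'(R)=O(R^{m-3/4}).
\end{equation}
For a translation in space, $Y'(R)\le CR^{-1}B(2R)$. For the translation in time, rescale $\PP_R$ to $\PP_1$, so that the shift becomes $h=R^{-2}$. After rescaling,
$$\|v'\|_{L^2H^{-s}}\le Ch^\gamma T(2R),\qquad\|q'\|_{L^2L^2}\le ChT(2R),$$
the latter by the equation for $q$. Interpolate with the bounds for $\nabla v'$ and $\nabla^2q'$. Since $\gamma/(1+s)=\frac38$, we get $Y'(R)\le Ch^{3/8}T(2R)$. This proves \eqref{gain}.

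Lemma \ref{Ndecay} gives $T'(\theta R)\le C\theta^{2\gamma}T'(R)+C_\theta B'(R/2)$ for $\theta\le\frac14$. Choose $\theta$ small, and then $\e$ in Lemma \ref{lincac} small. We obtain
$$T'(\theta R)\le\tfrac12\theta^\alpha T'(R)+CY'(R).$$
Since $T'(R)=O(R^\alpha)$, iteration towards infinity yields
$$T'(R)\le C\sum_{j\ge0}\big(\tfrac12\theta^\alpha\big)^jY'(\theta^{-j-1}R)=O(R^{m-3/4}).$$
By the inductive assumption, $(\nabla v,\nabla^2q)$ is periodic in $x_1$, $x_2$ and $t$. If it were not zero, its squared $L^2(\PP_R)$ norm would be at least $cR^4$ for large $R$. Then $B(R)\ge cR^{3/2}$, a contradiction.

Thus $q$ is affine in $x$, and its equation gives $\partial_tq=0$. Also $v=v(t)$. If $v$ were not constant, we would have $N(R)\ge cR^{2\gamma}$ for large $R$, which is impossible because $2\gamma>\alpha$.
\end{proof}

We return to \eqref{BE} and define the excess
$$E(r)=B(r)+N(r)+Y(r)^{4/3}+r^{4/3}.$$
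Suppose that $\Lambda(r)\le M$ and $E(r)\le1$. Then $A(r/2)\le C$ by \eqref{eA} and \eqref{crude}. Using these two estimates once more, we get
\begin{equation}\label{AE}
\Phi(r/2)\le Cr^2,\qquad A(r/4)\le CE(r)^{3/4}.
\end{equation}
Now apply \eqref{eN} and \eqref{eY} at radius $r/4$. For dyadic $\theta\le\frac18$ this gives
\begin{equation}\label{EB}
E(\theta r)\le C_1\theta^{2\gamma}E(r)+C_\theta B(r).
\end{equation}
The constants here depend on $M$. We fix $\theta=\theta(M)$ so that $C_1\theta^{2\gamma}\le\frac12\theta^\alpha$.

\begin{Lemma}\label{decay}
For every $M$ there are $\e_*>0$ and an integer $j_*$ with the following property. If $0<\e\le\e_*$ and, at some center $z$,
$$\Lambda(\theta^{-j}r)\le M,\qquad E(\theta^{-j}r)\le\theta^{-\alpha j}\e\qquad(0\le j\le j_*),$$
then $E(\theta r)\le\theta^\alpha\e$.
\end{Lemma}

\begin{proof}
Otherwise there are $z_n$, $r_n$ and $\e_n\to0$ for which the hypothesis holds with $j_*=n$ and the conclusion fails. By \eqref{EB}, it is enough to prove that $B(z_n,r_n)=o(\e_n)$ along a subsequence.

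Rescale $\PP_{r_n}(z_n)$ to unit size. Denote the rescaled objects by $u_n,Q_n,Q_{b,n},\Om_n$. We may assume that $\Om_n$ converges locally smoothly to $\Om_\infty$, which is $\R^3$ or a half-space. In what follows $R$ is large and fixed, $n\to\infty$, norms are taken over $\PP_R$, and the constants in $O(\cdot)$ may depend on $R$.

\smallskip\noindent{\it Step 1: linearization.}
By hypothesis and \eqref{AE},
$$B+N=O(\e_n),\qquad A+Y+r_n=O(\e_n^{3/4}),\qquad\Phi=O(\e_n^{3/2}).$$
Let $\oQ_n=(Q_n)_{\PP_1}$. We may assume that $\oQ_n\to\oQ$. The equation gives $\|\partial_tQ_n\|_{L^1L^1}=O(\e_n)$. Hence $\|Q_n-\oQ_n\|_{L^4L^\infty}=O(\e_n^{3/4})$, by \eqref{agmon}. Therefore $(u_n,Q_n)$ solves \eqref{lin} with the constant matrix $\oQ_n$ and with
\begin{equation}\label{res}
\|\kk_n\|_{L^{4/3}L^2}+\|\hh_n\|_{L^{4/3}H^{-1}}=O(\e_n^{3/2}).
\end{equation}
Let $\phi$ now be the test function of Lemma \ref{lincac}, scaled to $\PP_2$. By \eqref{lei},
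\begin{equation}\label{defect}
\begin{split}
\cE_\phi(u_n,Q_n)&\le C\iint_{\PP_2}\Big(|u_n|^3+\big(|u_n||Q_n-\oQ_n|+r_n^2|f(Q_n)|\big)|\nabla^2Q_n|\Big)\\
&=O(\e_n^{9/4}).
\end{split}
\end{equation}

\smallskip\noindent{\it Step 2: normalization.}
If $\Om_\infty=\R^3$, let $U_n=(u_n)_{\PP_1}$, and let $\ell_n$ be the $L^2(\PP_1)$ projection of $Q_n$ onto the affine functions of $x$. Otherwise let $U_n=0$ and $\ell_n=Q_{b,n}+d_n\Gamma_n$. Here $d_n$ is the distance to $\partial\Om_n$, and $\Gamma_n\in\cS$ is chosen so that $\iint_{\PP_1}d_n(Q_n-\ell_n)=0$. Poincar\'e's inequality gives $\Gamma_n=O(\e_n^{3/4})$, and $\nabla^2d_n=O(r_n)$. So in both cases
$$|U_n|+|\nabla\ell_n|=O(\e_n^{3/4}),\qquad|\nabla^2\ell_n|=O(\e_n^{3/2}).$$

Put $v_n=(u_n-U_n)/\e_n$ and $q_n=(Q_n-\ell_n)/\e_n$. They vanish on $\partial\Om_n\cap B_R$ and solve \eqref{lin} with $\varrho=O(\e_n^{1/2})$. Their quantity $A$ is $O(\e_n^{-1/4})$, while $B$, $N$ and $\|\partial_tq_n\|_{L^{4/3}L^2}$ are $O(1)$.

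We check that $(v_n,q_n)$ is bounded in $L^2H^1\times L^2H^2$. The spatial moments of $q_n$ used in the normalization have mean zero on $I_1$ and bounded variation in time, so they are bounded. In the interior case, $(v_n)_{B_1}$ is likewise bounded in $L^2_t$, by the bound on $N$. The claim now follows from Poincar\'e's inequality. In the boundary case this inequality is uniform in $n$, because an affine function that vanishes on $\partial\Om_\infty$ and is orthogonal on $D_1$ to the distance function is zero.

The pair $(U_n,\ell_n)$ solves \eqref{lin} with zero pressure and right-hand sides $\kk_n^0=-\cL\ell_n$ and $\hh_n^0=-\Dv[\oQ_n,\cL\ell_n]$. Apply Lemma \ref{identity} to the time mollifications of $(u_n,Q_n)$ and of $\e_n(v_n,q_n)$. Subtract the two identities and remove the mollification, using \eqref{rep}. The result is
\begin{align*}
\cE_\phi(u_n,Q_n)-\e_n^2\cE_\phi(v_n,q_n)={}&\int\big(\langle\hh_n,\phi U_n\rangle+\e_n\langle\hh_n^0,\phi v_n\rangle\big)\,dt\\
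&-\iint\phi\big(\kk_n:\cL\ell_n+\e_n\kk_n^0:\cL q_n\big).
\end{align*}
The right side is $O(\e_n^{9/4})$ by \eqref{res}. With \eqref{defect}, this gives $\cE_\phi(v_n,q_n)\le C\e_n^{1/4}$.

\smallskip\noindent{\it Step 3: the limit.}
By the compactness criteria of \cite{JS}, a subsequence of $(v_n,q_n,\nabla q_n)$ converges to $(v,q,\nabla q)$ in $L^2_{\rm loc}(\Om_\infty\times\R)$. The bound in $L^2L^6$ excludes concentration at the boundary. So the extensions by zero converge in $L^2$ on bounded sets.

The limit solves the homogeneous system \eqref{lin} and vanishes on $\partial\Om_\infty$. By lower semicontinuity it satisfies $B(R)+N(R)\le CR^\alpha$ for all $R\ge1$. Lemma \ref{liouville}, in suitably rotated coordinates, and the normalization give $(v,q)=0$. Hence $Y(2)\to0$ for $(v_n,q_n)$. Since also $\varrho A=O(\e_n^{1/4})$, Lemma \ref{lincac} shows that $B(1)\to0$ for $(v_n,q_n)$. This means that $B(z_n,r_n)=o(\e_n)$.
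\end{proof}

\begin{Proposition}\label{epsreg}
For every $M_0$ there is $\e_0>0$ with the following property. If $z_0\in\overline\Om\times(t_1,t_2)$ satisfies $\Lambda(z_0,r)\le M_0$ and $E(z_0,r)\le\e_0$ for some $r$, then $z_0$ is regular.
\end{Proposition}

\begin{proof}
Let $z$ be within parabolic distance $r/2$ of $z_0$. At the center $z$ we have $E(r/2)\le C\e_0$ and $\Lambda(r/2)+\Lambda(r/8)\le C_2M_0$. Take $M=C_2M_0+1$, $\theta=\theta(M)$ and $\rho_j=\theta^jr/8$. Choose $C_3$, independent of $\e_0$, so that
\begin{equation}\label{iter}
E(\rho_j)\le C_3\e_0\theta^{\alpha j}
\end{equation}
for $j\le j_*$. Poincar\'e's inequality gives $\Lambda(\rho_{j+1})\le\Lambda(\rho_j)+CA(\rho_j)$. By \eqref{AE}, $A(\rho_0)\le C\e_0^{3/4}$, and $A(\rho_{j+1})\le CE(\rho_j)^{3/4}$ as long as $\Lambda(\rho_j)\le M$ and $E(\rho_j)\le1$. So, while \eqref{iter} holds, the total increase of $\Lambda$ is at most $C\e_0^{3/4}$. For small $\e_0$, induction and Lemma \ref{decay} give \eqref{iter} and $\Lambda(\rho_j)\le M$ for all $j$.

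Thus $E(z,\rho)\le C\rho^\alpha$ and $\Lambda(z,\rho)\le C$ for all small $\rho$, where $C$ may now depend on $r$. Rescale $\PP_\rho(z)$ to unit size. Then $\|\partial_tQ\|_{L^1L^1}\le C\rho^\alpha$. The variation in time of a smoothly weighted spatial mean of $u$ is controlled by $N$, and that of $Q$ or $\nabla Q$ by $\|\partial_tQ\|_{L^1L^1}$. Poincar\'e's inequality now gives
$$\|w-(w)_{\PP_1}\|_{L^2(\PP_1)}\le C\rho^\alpha,\qquad\|Q-(Q)_{\PP_1}\|_{L^2(\PP_1)}\le C\rho^{3\alpha/4}.$$
In the original variables, the mean oscillations of $w$ and $Q$ on $\PP_\rho(z)$ are at most $C\rho^{\alpha-1}$. Campanato's theorem completes the proof.
\end{proof}

Higher regularity follows from higher order energy estimates, as in \cite{DHW}.

\begin{Lemma}\label{higher}
Near a regular point in $\Om\times(0,\infty)$, all spatial derivatives of $u$ and $Q$ are continuous.
\end{Lemma}

\begin{proof}
Use Lemma \ref{intP} on a cylinder where $w$ and $Q$ are bounded, and put $\hat u=u+\mathbf v$. Then $\partial_t\hat u+\nabla P_0=\g$, $\Delta\hat u=\Delta u$ and $\omega(\hat u)=\omega(u)$. All spaces below are local.

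Assume that $w\in L^2H^{k+1}$, which is true for $k=0$. By the Gagliardo--Nirenberg inequality, $|\nabla^iw||\nabla^jw|\in L^2L^2$ for $i+j\le k+1$. Hence $\mathsf T$, $u\cdot\nabla Q$, $f(Q)$ and $P_0$ belong to $L^2H^{k+1}$.

Let $\partial$ be a spatial derivative of order $k$ followed by a difference quotient with step $h$. Then $(\partial\hat u,\partial Q)$ solves \eqref{lin} with $\oQ=Q(\cdot+h)$ and $\pi=\partial P_0$. By the Leibniz rule, $\kk$ and $\pi$ are bounded in $L^2L^2$, and $\hh$ in $L^2H^{-1}$, uniformly in $h$. Apply Lemma \ref{identity} with $\phi=\chi\eta^2$, as in \eqref{cac0}. Young's inequality and the elliptic estimate for $\cL$ bound $(\partial\hat u,\nabla\partial Q)$ in $L^\infty L^2\cap L^2H^1$. So $w\in L^\infty H^{k+1}\cap L^2H^{k+2}$.

By induction, $w\in L^\infty H^k$ for all $k$. Since $w$ is continuous, interpolation gives the continuity of its spatial derivatives.
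\end{proof}

\section{Partial regularity, Part II}

Let $d\mu=|\nabla w|^2dxdt$ on $\Om\times(t_1,t_2)$, so that $B(z,r)^2=r^{-1}\mu(\PP_r(z))$. The covering argument of \cite{CKN} shows that
\begin{equation}\label{density}
\lim_{r\to0}B(z,r)=0\qquad\text{for $\mathcal P^1$-almost every }z.
\end{equation}
After decreasing $r_0$ if necessary, we write $r_k=2^{-k}r_0$, $A_k=A(z,r_k)$, and similarly for the other quantities. We shall use \eqref{eN} with a fixed dyadic $\theta$ such that $C\theta^{2\gamma}\le\frac12$. In particular,
\begin{equation}\label{Nzero}
\big(\Lambda_k+\sqrt{A_kZ_k}\big)B_k\to0\quad\Longrightarrow\quad N_k\to0.
\end{equation}

\subsection{Boundary points}

\begin{Proposition}\label{bdry}
If $z\in\partial\Om\times(t_1,t_2)$ and $B(z,r)\to0$, then $z$ is regular.
\end{Proposition}

\begin{proof}
Let $T_k=2+\max_{j\le k}A_j$, and let $j\le k$. Apply \eqref{eY} over $\min\{j,\lceil\log_2T_k\rceil\}$ dyadic steps. This gives $Y_j\le C\log T_k$. By the last assertion of Lemma \ref{ABC}, $\Lambda_j\le C\log^2T_k$. Iterating \eqref{eN}, we find $N_j\le CT_k^{1/2}\log^2T_k$. Then \eqref{eA} gives $T_k\le CT_k^{1/2}\log^2T_k$.

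Hence $A_k$, $Y_k$ and $\Lambda_k$ are bounded. Now $Y_k\to0$ by \eqref{eY}, and $N_k\to0$ by \eqref{Nzero}. Proposition \ref{epsreg} applies.
\end{proof}

\subsection{Interior points}
Suppose, for a contradiction, that a compact set $K_0\subset\Sigma\cap(\Om\times(t_1,t_2))$ has $\mathcal P^1(K_0)>0$. Decrease $r_0$ so that the $8r_0$-neighborhood of $K_0$ lies in $\Om\times(t_1,t_2)$. By Frostman's lemma in compact metric spaces \cite[Theorem 8.17]{Ma}, there is a finite measure $\mm\ne0$ on $K_0$ with
$$\mm(\PP_r(z))\le r\qquad\text{for all }z\text{ and }r.$$

\begin{Lemma}\label{square}
$\sum_k\bb_k(z)^2<\infty$ for $\mm$-almost every $z$.
\end{Lemma}

\begin{proof}
Put $g=|\nabla w|^{12/7}$ and $\varphi_k(y,t)=r_k^{-1}\mm(\PP_{r_k}(y,t))$. By Fubini's theorem,
$$\int\bb_k^2\,d\mm\le C\iint\varphi_k(y,t)\,\big((g(t))_{B_{2r_k}(y)}\big)^{7/6}\,dydt.$$
For every $t$ and every ball $B_R(x)$,
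$$\sum_{r_k\le R}\int_{B_R(x)}\varphi_k(y,t)\,dy\le C\sum_{r_k\le R}r_k^2\,\mm(\PP_{2R}(x,t))\le CR^3.$$
So $\sum_k\varphi_k(y,t)\,dy\otimes\delta_{r_k}$ is a Carleson measure, uniformly in $t$. Carleson's embedding theorem \cite[Ch.~II, \S2]{St}, with exponent $\frac76>1$, gives
$$\sum_k\int\bb_k^2\,d\mm\le C\iint g^{7/6}=C\iint|\nabla w|^2<\infty.\qedhere$$
\end{proof}

By this lemma and \eqref{density}, there is a Borel set $K\subset K_0$ with $\mm(K)>0$ and
\begin{equation}\label{K}
\sup_kB_k(z)+\sum_k\bb_k(z)^2\le C\qquad(z\in K).
\end{equation}
Constants below are uniform in $z\in K$. Set $y_k=Y_k+\bb_k$ and $\delta=\frac1{20}$. The point of the next estimate is the power $\frac12$ of $\Lambda$.

\begin{Lemma}\label{sharp}
For $z\in K$ and $k\ge0$,
$$A_{k+1}+B_{k+1}\le C\Big(\Lambda_k^{1/2}y_k+\sum_{j\le k}2^{j-k}y_j^2+2^{-\delta k}\Big).$$
\end{Lemma}

\begin{proof}
We may assume $k\ge2$. Decompose the pressure on $\PP_{r_0}(z)$ by Lemma \ref{intP}. Rescale $\PP_{r_k}(z)$ to unit size and estimate the terms of \eqref{cac0}.

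Since $W^{1,12/7}\subset L^4$, we have $\|w\|_{L^2L^4}\le Cy_k$. Using $1+\|Q(t)\|_{L^\infty}\le\Lambda_k+C\|w(t)\|_{L^4}$, we get
$$\iint\eta|w|\big(|w|^2+(1+|Q|)|\nabla w|+|f|\big)\le C\Lambda_ky_k^2+C(y_k^2+y_kB_k+\Phi_k)\|\eta w\|_{L^\infty L^2}.$$

Split the source of $P_0$ into its parts on $B_2$ and on dyadic annuli. Use the $L^2$ bound for the Riesz transforms on the first part, and the bound $C|x|^{-4}$ for the gradient of the kernel on the others. This gives
$$\|P_0-(P_0)_{B_1}\|_{L^1L^2(\PP_1)}\le C\sum_{j\le k}2^{j-k}y_j^2.$$
The contribution of $P_0$ to \eqref{cac0} is at most this quantity times $C\|\eta w\|_{L^\infty L^2}$.

The rescaled field $\mathbf v$ has norm at most $Cr_k$ in $H^{\gamma'}(I;H^s(B_1))$, because $\gamma'>\frac12$. By the duality used in Lemma \ref{pairing}, and by \eqref{crude}, its contribution is
$$|\langle\partial_t\mathbf v,\chi\eta^2u\rangle|\le Cr_k(Y_k+N_k)\le Cr_k^{3/20}.$$
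Now use $B_k\le C$, $\Phi_k\le Cr_k^{1/2}$, Young's inequality and the interior $H^2$ estimate for $\cL$.
\end{proof}

\begin{Lemma}\label{reverse}
There is $n_0$ with the following property, for all real $n\ge n_0$, all $z\in K$ and all $k\geq0$. If $\bb_j\le2^{n-\delta j}$ for $j<k$, then
$$A_j+B_j\le n^{2/5}\beta_j\quad\text{for }j\le k,\qquad\text{where }\beta_j=\min\{1,2^{n-\delta j}\}.$$
\end{Lemma}

\begin{proof}
The claim holds for $j=0$ if $n_0$ is large. Suppose it holds up to an index $j<k$. Let $l=\lceil\log_2n\rceil$. For $i\le j$, apply \eqref{eY} over $\min\{i,l\}$ steps. Since $\beta_m\le2n^\delta\beta_i$ for $m\ge i-l$, we obtain
$$y_i\le C\sum_{m=(i-l)_+}^i\bb_m+Cn^{-1/2}\beta_i+C2^{-i}.$$
We have $\sum_i\beta_i\le Cn$, and $\bb_m\le C\beta_m$ for $m<k$. Moreover $\sum_{m<k}\bb_m\le Cn^{1/2}$. This follows from \eqref{K} and the Cauchy--Schwarz inequality for $m\le n/\delta$, and from the hypothesis for larger $m$. Therefore
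$$y_i\le Cl,\qquad y_i\le Cln^\delta\beta_i,\qquad\sum_{i\le j}y_i\le Cln^{1/2}.$$
Summing \eqref{eL} gives $\Lambda_j\le Cl^2n^{1/2}$. Lemma \ref{sharp} now yields
$$A_{j+1}+B_{j+1}\le Cl^2n^{1/4+\delta}\beta_j.$$
Since $\frac14+\delta<\frac25$, this is at most $n^{2/5}\beta_{j+1}$ for large $n$.
\end{proof}

For an integer $n$, let $U_n$ be the union of all cylinders $\PP_{r_k}(z)$ with $z\in K$ and $B_k(z)>2^{n-\delta k}$. With $\psi(r)=r(r/r_0)^{2\delta}$, this condition reads
$$\mu(\PP_{r_k}(z))>4^n\psi(r_k).$$
The open sets $U_n$ decrease with $n$.

\begin{Lemma}\label{hole}
For all large $n$, $\mu(U_n)\le C\exp(-n^{1/6})$.
\end{Lemma}

\begin{proof}
Let $n$ be large and $l=\lceil3\log_2n\rceil$. Let $z\in K$ be the center of one of the cylinders defining $U_n$. Let $k$ be the first index with $B_k(z)>2^{n-\delta k}$. Apply Lemma \ref{reverse} with $n-\frac25\log_2n$ in place of $n$. It shows that for some $j<k$,
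\begin{equation}\label{stop}
\bb_j>n^{-2/5}2^{n-\delta j}.
\end{equation}
By \eqref{K}, $j$ is large. Put $r=r_j$ and $\mathcal C_z=\PP_r(z)$. This cylinder contains all the cylinders centered at $z$ that define $U_n$. By \eqref{stop} and $\bb_j\le CB_j$, it is contained in $U_{n-l}$. The minimality of $k$ and \eqref{stop} give
\begin{equation}\label{doubling}
\mu(\PP_{8r}(z))\le C4^n\psi(r)\le Cn^{4/5}r\bb_j^2.
\end{equation}

We claim that every time slice of $U_{n+l}\cap\mathcal C_z$ has volume at most $C4^{-l}r^3$. Let $\PP_{r_i}(z')$ be a cylinder defining $U_{n+l}$ that meets $\mathcal C_z$. Again $i$ is large, by \eqref{K}. If $i\le j$, this cylinder is contained in $\PP_{r_{i-2}}(z)$. The minimality of $k$ would then give
$$4^{n+l}\psi(r_i)<4^n\psi(4r_i)\le4^{n+2}\psi(r_i),$$
which is false. So $i>j$, and the cylinder lies in $\PP_{8r}(z)$. By Vitali's lemma, choose disjoint cylinders of this kind, with radii $\rho_m<r$, whose fivefold enlargements cover $U_{n+l}\cap\mathcal C_z$. Then
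$$\sum_m\rho_m^3\le\frac{r^3}{\psi(r)}\sum_m\psi(\rho_m)\le\frac{r^3}{\psi(r)}4^{-n-l}\mu(\PP_{8r}(z))\le C4^{-l}r^3.$$
This proves the claim.

Apply H\"older's inequality on each time slice, separately inside and outside $U_{n+l}$. This gives
$$r\bb_j^2\le C\mu(\mathcal C_z\setminus U_{n+l})+C4^{-l/6}\mu(\mathcal C_z).$$
As $4^{-l/6}\le1/n$, the last term can be absorbed in \eqref{doubling}. Hence
$$\mu(\PP_{8r}(z))\le Cn^{4/5}\mu(\mathcal C_z\setminus U_{n+l}).$$
Vitali's lemma, now applied to the cylinders $\mathcal C_z$, yields
$$\mu(U_{n+l})\le\mu(U_n)\le Cn^{4/5}\big(\mu(U_{n-l})-\mu(U_{n+l})\big).$$
Thus $\mu(U_{n+l})\le(1-cn^{-4/5})\mu(U_{n-l})$. Between $n/2$ and $n$ this inequality can be used at least $cn/\log n$ times in succession. So $\mu(U_n)\le C\exp(-cn^{1/5}/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was proved in \S3, and the assertion about higher derivatives in Lemma \ref{higher}. The part of $\Sigma$ on $\partial\Om\times(t_1,t_2)$ is $\mathcal P^1$-null, by \eqref{density} and Proposition \ref{bdry}. It remains to reach a contradiction in the setting of \S6.2.

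Let $K_k=\{z\in K:B_k(z)>k^{-3}\}$. For large $k$, the cylinders $\PP_{r_k}(z)$ with $z\in K_k$ lie in $U_{\lfloor\delta k/2\rfloor}$. A maximal disjoint family of them has at most $k^6r_k^{-1}\mu(U_{\lfloor\delta k/2\rfloor})$ members, and their doubles cover $K_k$. Hence
$$\mm(K_k)\le2k^6\mu(U_{\lfloor\delta k/2\rfloor}).$$
This is summable by Lemma \ref{hole}. By the Borel--Cantelli lemma, some $z\in K$ satisfies $B_k\le k^{-3}$ for all large $k$.

At this point $z$, Lemma \ref{reverse} with $n=k$ gives $A_k\le k^{2/5}$ for large $k$. Then \eqref{eY}, applied over $\lfloor k/2\rfloor$ steps, gives $Y_k\le Ck^{-2}$. So $\Lambda_k$ is bounded, by \eqref{eL}, and $N_k\to0$, by \eqref{Nzero}. Thus $E(z,r_k)\to0$, and $z$ is regular by Proposition \ref{epsreg}. This contradicts $K\subset\Sigma$.

Since $t_1$ and $t_2$ are arbitrary, $\mathcal P^1(\Sigma)=0$. In case (i), \S\S4--6 used only the definition of a suitable weak solution, which proves the last assertion.
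\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} H. Abels, G. Dolzmann, Y. Liu, Well-posedness of a fully coupled Navier--Stokes/Q-tensor system with inhomogeneous boundary data. SIAM J. Math. Anal. 46 (2014).

\bibitem{BM} J. M. Ball, A. Majumdar, Nematic liquid crystals: from Maier--Saupe to a continuum theory. Mol. Cryst. Liq. Cryst. 525 (2010).

\bibitem{BE} A. N. Beris, B. J. Edwards, \emph{Thermodynamics of Flowing Systems with Internal Microstructure}. Oxford University Press, 1994.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations. Comm. Pure Appl. Math. 35 (1982).

\bibitem{CK} T. Chang, K. Kang, On Caccioppoli's inequalities of Stokes equations and Navier--Stokes equations near boundary. J. Differential Equations 269 (2020).

\bibitem{CM} M. Costabel, A. McIntosh, On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. Math. Z. 265 (2010).

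\bibitem{DG} T. A. Davis, E. C. Gartland, Finite element analysis of the Landau--de Gennes minimization problem for liquid crystals. SIAM J. Numer. Anal. 35 (1998).

\bibitem{DHW} H. Du, X. Hu, C. Wang, Suitable weak solutions for the co-rotational Beris--Edwards system in dimension three. Arch. Ration. Mech. Anal. 238 (2020); arXiv:1905.08440.

\bibitem{FMM} E. Fabes, O. Mendez, M. Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains. J. Funct. Anal. 159 (1998).

\bibitem{FKZ} D. Faraco, P. Koskela, X. Zhong, Mappings of finite distortion: the degree of regularity. Adv. Math. 190 (2005).

\bibitem{FM} H. Fujita, H. Morimoto, On fractional powers of the Stokes operator. Proc. Japan Acad. 46 (1970).

\bibitem{GR} F. Guill\'en-Gonz\'alez, M. A. Rodr\'iguez-Bellido, Weak solutions for an initial-boundary Q-tensor problem related to liquid crystals. Nonlinear Anal. 112 (2015).

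\bibitem{HD} J. Huang, S. Ding, Global well-posedness for the dynamical Q-tensor model of liquid crystals. Sci. China Math. 58 (2015).

\bibitem{GK} G. S. Koch, Partial regularity for Navier--Stokes and liquid crystals inequalities without maximum principle. arXiv:2001.04098.

\bibitem{KS} H. Koch, V. A. Solonnikov, $L_p$-estimates for a solution to the nonstationary Stokes equations. J. Math. Sci. 106 (2001).

\bibitem{Lin} F.-H. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem. Comm. Pure Appl. Math. 51 (1998).

\bibitem{LL} F.-H. Lin, C. Liu, Partial regularity of the dynamic system modeling the flow of liquid crystals. Discrete Contin. Dynam. Systems 2 (1996).

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.

\bibitem{LW} Y. Liu, W. Wang, On the initial boundary value problem of a Navier--Stokes/Q-tensor model for liquid crystals. arXiv:1606.05216.

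\b
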